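\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\begin{document}

\title{Calibration Below the Noise:\\ Fourth-Root Rates for Calibrating and Calibeating}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sort the forecasts of a binary event into $N$ equal bins, and compare the average forecast in each bin with the observed frequency. After $T$ periods, even a forecaster who reports the true probabilities can have an error of order $\sqrt{N/T}$. We prove that the minimax error is $N^{1/4}/\sqrt{T}$, up to powers of $\log N$, for all $T\ge N^{7/2}$. We then show that the unbinned quadratic calibration score can be brought down to $T^{-3/4}$, up to logarithms, on every outcome sequence; the best previous rate was $T^{-2/3}$. Consequently, any forecaster with finitely many forecasts can be calibeaten at the rate $T^{-3/4}$ by a procedure that is calibrated at the same rate.
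\end{abstract}

\section{Introduction}

Each day a forecaster announces a probability of rain. To check the forecasts, one sorts the days by the announced probability and compares, group by group, what was announced with what happened. Foster and Vohra (1998) proved that in the long run this check can be passed with no knowledge of the weather. Foster and Hart (2023) proved that it can be passed while retaining the expertise in somebody else's forecasts, that is, while ``calibeating'' them. This paper asks how long the long run has to be.

Let $c_t$ be the forecast on day $t$, and let $a_t$ be $1$ for rain and $0$ otherwise. The check comes in two forms. In practice one cuts $[0,1]$ into $N$ equal intervals $I_1,\dots,I_N$ and computes the \emph{binned calibration score}
\[
K_T^N=\frac1T\sum_{i=1}^N\Big|\sum_{t\le T:\,c_t\in I_i}(a_t-c_t)\Big| ,
\]
known in machine learning as the expected calibration error (Naeini, Cooper, and Hauskrecht 2015; Guo et al.\ 2017). In the theory of calibeating one gives every forecast its own bin and squares the errors. This yields the \emph{calibration score} $\K_T$, the calibration part of the Brier score. The classic procedures bring $K_T^N$ down to order $\sqrt{N/T}$. On the best grid they bring $\K_T$ down to order $T^{-2/3}$, up to logarithms (Foster and Hart 2023, Theorem 4; Fishelson et al.\ 2025).

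These rates look like the limits set by sampling noise. An example shows why they need not be. Let the chance of rain rise through the values $1/N,2/N,\dots$, staying at each for a long stretch of about $T/N$ days. An expert who reports the truth leaves an error of order $\sqrt{T/N}$ in most bins, and so scores about $\sqrt{N/T}$. Now take a second forecaster who, when the chance is $x/N$, uses the bin just above $x/N$. If this bin has a surplus of rain, he removes it by forecasting the top of the bin for a while. He cannot yet remove a deficit, but he can do so in the next stretch, when rain is more likely. Only his last bin keeps a sizable error.

Had the chance of rain been falling, he should have used the bin just below $x/N$. In general he does not know where it will go, nor even where it is.

\begin{quote}
\underline{\emph{Question}}\emph{: How much of the sampling noise can a forecaster be sure to remove?}
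\end{quote}

For the binned score we answer this up to powers of $\log N$.

\begin{quote}
\underline{\emph{Result}}\emph{: With $N$ bins, the best score that can be guaranteed over a long horizon $T$ is $N^{1/4}/\sqrt T$.}
\end{quote}

The upper bound (Theorem \ref{th:upper} in Section \ref{s:upper}) holds against an adversary who reacts to past forecasts. The lower bound (Theorem \ref{th:lower} in Section \ref{s:lower}) needs only a sequence fixed in advance. Thus an ignorant forecaster can outscore the expert of the example by a factor of about $N^{1/4}$, which is one more reason not to identify experts by calibration. The upper bound rests on a rule for dividing the error between surpluses and deficits (Section \ref{s:tool}). The lower bound lets the chance of rain follow a self-repelling walk.

The same rule, used at many scales, improves the unbinned rate.

\begin{quote}
\underline{\emph{Result}}\emph{: On every sequence, one can calibrate and calibeat at the rate $T^{-3/4}$.}
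\end{quote}

These are Theorem \ref{th:square} in Section \ref{s:square} and Theorem \ref{th:beat} in Section \ref{s:beat}. They concern sequences fixed in advance, as do the definitions of Foster and Hart (2023). We do not prove that the exponent $3/4$ is optimal.

The idea that a forecaster can cover up past errors, and that an adversary can prevent this by staying on one side of them, is due to Qiao and Valiant (2021). Dagan et al.\ (2025) used it to improve the classic rate for the unbinned absolute error. Noarov (2026) and Zou (2026) expressed the exponent of that error through the ``sign preservation'' game of these papers; its value is still unknown. The binned score turns out to depend on a feature of the game that can be computed. For other recent work on calibeating together with calibration, see Chen, Huang, Jordan, and Luo (2026) and Hu, Tian, and Yang (2026). Specific debts are recorded in the remarks after the proofs.

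\section{The Setup}

Outcomes $a_t$ lie in $\{0,1\}$ and forecasts $c_t$ in $[0,1]$. A \emph{procedure} chooses $c_t$, possibly at random, on the basis of the history before period $t$. An \emph{adaptive adversary} chooses $a_t$ on the basis of the same history, without seeing $c_t$. The letters $C$ and $\kappa$ denote positive absolute constants, which may change from line to line.

\subsection{The Scores}

The bins of $K_T^N$ are $I_i=[(i-1)/N,i/N)$, with the point $1$ added to $I_N$. Let $\bar a_T(c)$ be the average outcome in the periods up to $T$ with forecast $c$. The calibration, refinement, and Brier scores are
\[
\K_T=\frac1T\sum_{t\le T}(\bar a_T(c_t)-c_t)^2,\quad
\mathcal R_T=\frac1T\sum_{t\le T}(a_t-\bar a_T(c_t))^2,\quad
\mathcal B_T=\frac1T\sum_{t\le T}(a_t-c_t)^2 ,
\]
and they satisfy $\mathcal B_T=\mathcal R_T+\K_T$.

\subsection{The Minimax Reduction}\label{s:minimax}

Both upper bounds follow the minimax route of Hart (2021). With a bounded horizon and finitely many forecasts, the game between forecaster and adversary is finite. It is therefore enough to achieve the desired expected score against each \emph{known} mixed strategy of the adversary. The forecaster then knows the conditional probability $p_t$ that $a_t=1$.

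He enters each period in one of several \emph{accounts}. The \emph{balance} of an account is the sum of $a_t-c_t$ over its periods. Each term is the sum of a \emph{drift} $p_t-c_t$ and a \emph{noise} $a_t-p_t$. Since the account is chosen before $a_t$ is seen, the noise terms of each account are martingale differences.

\section{The Online Weights}\label{s:tool}

There are $n$ sites, $1,\dots,n$, ordered from left to right. A \emph{request} consists of a site $x$, a strength $w>0$, and a sign $\varepsilon\in\{+,-\}$. It must be answered at once with two positive \emph{weights} $u^+,u^-$ such that $u^+u^-=w$.

Think of $u^+$ as room for a surplus at $x$, which is needed only until a request arrives to the left of $x$. Likewise, $u^-$ is room for a deficit, needed until a request arrives to the right. The sign $\varepsilon$ says which of the two starts afresh; the other adds to the room already granted. Accordingly, a set $S$ of requests is \emph{$+$-live} if
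\begin{itemize}
\item no member of $S$ is followed, at any later time, by a request strictly to its left; and
\item every member with $\varepsilon=+$ is the earliest member of $S$ at its site.
\end{itemize}
A \emph{$-$-live} set is defined in the same way, with ``right'' and $\varepsilon=-$.

\begin{proposition}\label{p:weights}
There is a deterministic online rule such that, for every finite sequence of requests, every sign $\sigma$, and every $\sigma$-live set $S$,
\[
\sum_{t\in S}u_t^\sigma\le \sqrt n+\sum_t w_t .
\]
\end{proposition}

\begin{proof}
Let $W_0=0,W_1,\dots,W_{n+1}$ be a random walk whose steps are independent with density $e^{-|v|}/2$. The rule keeps a height $H_y$ for $0\le y\le n+1$. The end heights $H_0=H_{n+1}=0$ never change, and the others start at $-\infty$ and only rise. Put $M=\E\max_y(H_y+W_y)$. For a site $x$ put
\[
Y_x^+=\max_{y<x}(H_y+W_y)-W_x,\qquad Y_x^-=\max_{y>x}(H_y+W_y)-W_x,
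\]
\[
F_x^\sigma(v)=\P[Y_x^\sigma\le v],\qquad G_x^\sigma(v)=\E[v-Y_x^\sigma]_+=\int_{-\infty}^vF_x^\sigma .
\]
We use three facts.

First, $[H_x-Y_x^+]_+$ is the increase at $x$ of the running maximum of $H_y+W_y$ from left to right. These increases telescope. The same holds from right to left, and $\E W_0=\E W_{n+1}=0$. Hence
\begin{equation}\label{eq:tele}
\sum_{x=1}^nG_x^\sigma(H_x)\le M .
\end{equation}

Second, $Y_x^+$ and $Y_x^-$ depend on disjoint sets of steps, and so they are independent. Since $M=\E\max\{H_x,Y_x^+,Y_x^-\}$, raising $H_x$ from $v_0$ to $v$ increases $M$ by $\int_{v_0}^vF_x^+F_x^-$.

Third, $F_x^\sigma\le G_x^\sigma$. Indeed, the distribution function $\Phi$ of one step satisfies $\Phi(v-s)\ge e^{-s}\Phi(v)$ for $s\ge0$. The variable $Y_x^\sigma$ is the sum of a variable with distribution $\Phi$ and an independent one, so $F_x^\sigma$ satisfies the same inequality. Now integrate over $s$.

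On the request $(x,w,\varepsilon)$, raise $H_x$ from its current value $v_0$ to the value $v$ at which
\[
u^{\varepsilon}=G_x^{\varepsilon}(v)\qquad\text{and}\qquad u^{-\varepsilon}=G_x^{-\varepsilon}(v)-G_x^{-\varepsilon}(v_0)
\]
have product $w$. Such a $v$ exists because the product increases continuously from $0$ to $\infty$. By the second and third facts, $M$ increases by at most $F_x^\varepsilon(v)\,u^{-\varepsilon}\le w$. Initially $M=\E|W_{n+1}|/2\le\sqrt n$, and so at the end $M\le\sqrt n+\sum_tw_t$.

Finally, consider the members of $S$ at a site $x$. From the earliest of them on, the function $G_x^\sigma$ does not change. The earliest receives at most $G_x^\sigma$ of the height it reaches, and the others receive disjoint later increments of $G_x^\sigma$. Their total is thus at most the final value of $G_x^\sigma(H_x)$, and (\ref{eq:tele}) completes the proof.
\end{proof}

\noindent\textbf{Remarks.} \emph{(a)} Replacing a sign by two weights with a given product is the idea of the weighted record game of Noarov (2026). An expected perturbed maximum is a familiar potential in online learning (Hannan 1957; Kalai and Vempala 2005). The feature used here is that the perturbations on the two sides of a site are independent.

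\emph{(b)} In the sign preservation game with $n$ cells and $m$ requests, take $w=\sqrt n/m$ and write the sign with the larger weight. At most $4n^{1/4}\sqrt m$ signs then survive. Lemma \ref{l:walk} below shows that this is tight, up to a logarithm, for a suitable $m$.

\section{Calibrating with $N$ Bins}\label{s:upper}

\begin{theorem}\label{th:upper}
Let $N\ge2$ and $T\ge N^{7/2}$. There is a procedure such that, against every adaptive adversary,
\[
\E\big[K_T^N\big]\le C\,\frac{N^{1/4}(\ln N)^{3/2}}{\sqrt T}.
\]
\end{theorem}

\begin{proof}
By Section \ref{s:minimax} we may assume that $p_t$ is known. We treat the bins as closed intervals: when the right endpoint of a bin is called for, we announce $1/T$ less. This changes $TK_T^N$ by at most $1$.

If $p_t<1/(2N)$ or $p_t>1-1/(2N)$, forecast $p_t$ rounded down to a multiple of $1/T$. These periods fall in two bins and add at most $\sqrt T+1$ to $\E[TK_T^N]$. We ignore them from now on.

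\emph{The procedure.} The sites are $1,\dots,N-1$. Site $x$ has two accounts: $(x,+)$, whose forecasts lie in $I_x$, and $(x,-)$, whose forecasts lie in $I_{x+1}$. In this proof the balance, drift, and noise of $(x,\sigma)$ are multiplied by $\sigma$. In period $t$ let $x$ be a site with $|p_t-x/N|\le1/(2N)$, and apply the first rule that fits.
\begin{enumerate}
\item If an account $(y,\sigma)$ with $\sigma(y-x)>0$ has a positive balance, use it with the forecast $y/N$. The drift is at most $-1/(2N)$.
\item If an account $(x,\sigma)$ has a negative balance, use it with the forecast $(x-\sigma)/N$. The drift is at least $1/(2N)$.
\item Otherwise the period is \emph{regular}. Forecast $x/N$, in an account of $x$ chosen as follows.
\end{enumerate}

Cut the sequence of regular periods into maximal runs with the same site, called \emph{visits}. Give a visit the sign $\varepsilon=-$ if the preceding visit was to its right, and $\varepsilon=+$ otherwise. Put $m_0=\lceil T/N^{3/2}\rceil\ge N^2$. Cut each visit into \emph{stages} $i=0,1,\dots$ of $m_i=2^im_0$ regular periods, the last possibly incomplete. Only $i\le J:=1+\frac32\log_2N$ can occur.

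Each stage has weights with $u^+u^-=m_i$, and a sign $\sigma$ with $u^\sigma\ge u^{-\sigma}$. Stage $0$ has $u^+=u^-=\sqrt{m_0}$ and $\sigma=\varepsilon$. For each $i\ge1$ we run a separate copy of the rule of Proposition \ref{p:weights}. When a stage $i$ begins, we send the request $(x,\lambda^2m_i,\varepsilon)$ to copy $i$ and divide the answers by $\lambda$, where $\lambda^2=J\sqrt N/T$. A regular period in a stage of sign $\sigma$ goes to $(x,\sigma)$ if
\[
\sigma(p_t-x/N)\le 1/u^{-\sigma}=u^\sigma/m_i ,
\]
and to $(x,-\sigma)$ otherwise.

\emph{The weights.} We treat the accounts $(x,+)$; the others are handled in the same way. Call a visit to $x$ \emph{late} if no later visit is to the left of $x$. Only the first late visit to $x$ can have $\varepsilon=+$. Hence in each copy the requests made during late visits form a $+$-live set. Let $U_x$ be $2\sqrt{m_0}$ plus the sum of $u^+$ over the stages $i\ge1$ of the late visits to $x$. Each such stage follows a complete stage of half its nominal length, so the strengths of all requests add up to at most $2\lambda^2T$. Therefore
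\begin{equation}\label{eq:U}
\sum_xU_x\le2N\sqrt{m_0}+\frac{J\sqrt N+2\lambda^2T}{\lambda}\le CN^{1/4}\sqrt{T\ln N}.
\end{equation}

\emph{The balances.} Let $\Lambda\ge1$ be the least number such that the noise of any $k$ consecutive periods of any account is at most $\Lambda\sqrt{k+m_0}$ in absolute value. Then $\E\Lambda^2\le C\ln N$ (Appendix \ref{a:lambda}). Let $z$ be the final balance of $(x,+)$.

Suppose that $z<0$. Since its balance last turned negative, the account has been used only under Rule 2, say $k$ times. Thus
\[
|z|\le1-k/(2N)+\Lambda\sqrt{k+m_0}\le C\Lambda^2U_x .
\]

Suppose that $z>0$, and consider the time since the balance last turned positive. By Rule 1 there has been no regular period to the left of $x$. So the account has been used only under Rule 1 and in late visits. Its periods under Rule 1 or in stages of sign $-$, say $k$ in all, each have drift at most $-1/U_x$. The stages of sign $+$ include at most one stage $0$, and each of them has length at most $(u^+)^2$ and total drift at most $u^+$. Together they supply at most $U_x^2$ periods and a drift of at most $U_x$. Thus
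\[
z\le1+U_x-k/U_x+\Lambda\sqrt{k+U_x^2+m_0}\le C\Lambda^2U_x .
\]

Sum over the accounts, use (\ref{eq:U}), and take expectations.
\end{proof}

\noindent\textbf{Remark.} Removing old errors before creating new ones is the scheme of Dagan et al.\ (2025). Applying it to realized balances, noise included, follows Chen (2026).

\section{The Fourth Root Cannot Be Improved}\label{s:lower}

\begin{theorem}\label{th:lower}
Let $N\ge18$ and $T\ge N^{7/2}$. For every procedure there is a fixed sequence $a_1,\dots,a_T$ on which
\[
\E\big[K_T^N\big]\ge\kappa\,\frac{N^{1/4}}{\sqrt T\,\ln N}.
\]
\end{theorem}

We first construct the path of the chance of rain. In a finite sequence, call a term \emph{low} if all later terms are strictly larger, and \emph{high} if all later terms are strictly smaller.

\begin{lemma}\label{l:walk}
For every integer $\ell\ge1$ there are an integer $s\le\lceil\ell^{3/2}\rceil$, a number $\delta>0$, and a random sequence $x_1,\dots,x_\tau$ in $\{1,\dots,3\ell\}$ such that
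\[
\tau\le s,\qquad \E\tau\ge s/3,\qquad \delta\sqrt s\ge\kappa\,\ell^{1/4}/\ln(2\ell),
\]
and, given $\tau\ge i$ and $x_1,\dots,x_i$, the term $x_i$ is low with probability at least $\delta$ and high with probability at least $\delta$.
\end{lemma}

\begin{proof}
Put $n=3\ell$, and consider the following walk on $\{0,\dots,n+1\}$, reflected at the ends. Each interior site is either \emph{free} or \emph{owes} a step in some direction. At a free site the walk steps left or right by a fair coin, and the site then owes the opposite step. At a site that owes a step the walk takes that step, and the site becomes free.

\emph{A stationary distribution.} Let the edge just traversed be uniform among the $2(n+1)$ directed edges, and write $\nu=1/(2n+2)$. Given this edge, let the interior sites be independent and free with probability $1/2$. A site that is not free owes a step away from the edge.

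Under this distribution the walk is at a given interior site $x$ and finds it free with probability $\nu$. It finds it owing a right step with probability $\nu/2$, and likewise for a left step. In all three cases the other sites have the same distribution. So the walk leaves $x$ to the right with probability $\nu$, after which $x$ is equally likely to be free or to owe a left step. The same holds on the left, and reflection at the ends changes no site. The distribution is therefore stationary, and we start the walk from it.

\emph{Excursions.} Suppose that the walk is at a free site $x$ with $\ell<x\le2\ell$ and steps right. Let $Z_j$ be the number of steps from $x+j$ to $x+j+1$ before it returns to $x$, so that $Z_0=1$. The exits from $x+j+1$ consist of a right step if one is owed, followed by pairs of opposite steps in random order. When $Z_j\ge1$, the number $Z_{j+1}$ counts the right exits before the $Z_j$-th left exit. Hence $Z_{j+1}=Z_j-1+\xi+\xi'$, where $\xi$ indicates that a step was owed and $\xi'$ that the last pair begins with a right step. These are independent fair bits.

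Thus $(Z_j)_{j\le\ell}$ is a lazy simple random walk absorbed at $0$. It has $\E Z_j=1$ and $\P[Z_j>0]\le C/\sqrt{j+1}$, and so $\E Z_j^2=1+\frac12\sum_{i<j}\P[Z_i>0]\le C\sqrt\ell$. The sum $Y=\sum_{\ell/2<j\le\ell}Z_j$ therefore satisfies
\[
\E Y\ge\ell/2,\qquad\P[Y>0]\le C\ell^{-1/2},\qquad\E Y^2\le C\ell^{5/2}.
\]
Let $s_0=\lceil\kappa_0\ell^{3/2}\rceil$, with the constant $\kappa_0\le1$ so small that $\E[Y;Y<s_0]\le\ell/4$. The Cauchy--Schwarz inequality gives $\P[Y\ge s_0]\ge\kappa\ell^{-1/2}$.

Let $P^+$ be the conditional probability of $Y\ge s_0$ given the current states of the sites $x+1,\dots,x+\ell$. Define $P^-$ in the same way on the left. These two variables are independent, and their common distribution does not depend on $x$ and has mean at least $\kappa\ell^{-1/2}$. By splitting its range into dyadic intervals we find $\delta$ such that
\[
\delta\,\P[P^+\ge2\delta]\ge\kappa\,\ell^{-1/2}/\ln(2\ell).
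\]

\emph{The sequence.} Consider the first $s_0$ positions of the walk. Call a time \emph{good} if the walk is at a free site in $(\ell,2\ell]$ and $P^+,P^-\ge2\delta$. Given the past, the position at a good time is low with probability at least $\delta$, and likewise high. By stationarity and independence, the expected number of good times is $\bar s=s_0\ell\nu\,\P[P^+\ge2\delta]^2$. Hence $\delta^2\bar s\ge\kappa\sqrt\ell/\ln^2(2\ell)$.

Put $s=\lceil\bar s\rceil$, and cut the good times into consecutive groups of $s$, the last possibly shorter. The expected number of nonempty groups is at most $2$. So for some $j$, the expected size of the $j$-th group, given that it is nonempty, is at least $\max\{1,\bar s/2\}\ge s/3$. Let $x_1,\dots,x_\tau$ be the positions in this group, conditioned on its being nonempty. This condition is decided by the time of $x_1$, and deleting other positions keeps a low term low and a high term high.
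\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Take the sequence of Lemma \ref{l:walk} for $\ell=\lfloor N/18\rfloor$. Put $y_i=(\lceil N/4\rceil+2x_i)/N$, a boundary between two bins that lies in $[1/4,3/4]$, and put $m=\lfloor T/s\rfloor\ge N^2$. For $i=1,\dots,\tau$, let block $i$ consist of $m$ independent outcomes with mean $y_i$. Fill the remaining periods with all ones or all zeros, by a fair coin.

Regard each bin as an account, and let $V$ be the sum of the absolute balances after block $\tau$. Ones cannot lower a balance and zeros cannot raise one, so $\E[TK_T^N]\ge\E V/2$.

Condition on $\mathbf x=(x_1,\dots,x_\tau)$, and define the following conditional expectations. Each depends only on $x_1,\dots,x_i$.
\begin{itemize}
\item $d_i$ is the expected sum of $|y_i-c_t|$ over block $i$.
\item $e_i^+$ is the expected sum, after block $i$, of the positive parts of the balances of the two bins adjacent to $y_i$. Define $e_i^-$ with negative parts, and put $e_i=e_i^++e_i^-$.
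\item $r_i^+$ is the expected increase, during block $i$, of the sum of the positive parts of the balances of all bins to the left of $y_i$. Define $r_i^-$ with negative parts and the bins to the right, and put $r_i=r_i^++r_i^-$.
\end{itemize}

As long as the means stay to the right of a bin, its balance is a submartingale, and so is the positive part of that balance. If $x_i$ is low, this holds after block $i$ for the two adjacent bins, and these pairs are disjoint for different low terms. It also holds from the start of block $i$ for every bin to the left of $y_i$. Hence the expected final sum of positive parts is at least $\sum_{i\text{ low}}e_i^+$, and also at least $\sum_{i\text{ low}}r_i^+$. The same is true of negative parts and high terms. Averaging over $\mathbf x$ gives
\begin{equation}\label{eq:survive}
\E V\ge\delta\,\E\sum_{i\le\tau}e_i\qquad\text{and}\qquad\E V\ge\delta\,\E\sum_{i\le\tau}r_i .
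\end{equation}

Next, apply the identity $\sigma z=2[\sigma z]_+-|z|$ to each balance $z$, with $\sigma=+$ for the bins to the left of $y_i$ and $\sigma=-$ for the others. It shows that $d_i$ equals $2r_i$ minus the expected increase of the sum of the absolute balances during block $i$. Therefore
\begin{equation}\label{eq:drift}
\sum_{i\le\tau}d_i\le2\sum_{i\le\tau}r_i .
\end{equation}

Finally, we claim that $d_i+e_i\ge\kappa\sqrt m$. We may assume that $d_i\le\sqrt m/2$. The expected number of forecasts of block $i$ outside the two adjacent bins is then at most $Nd_i\le m/2$. Let $X$ be the sum of $a_t-y_i$ over the other periods of the block. It is a martingale sum with $\E X^2\ge3m/32$ and $\E X^4\le Cm^2$, and so $\E|X|\ge\kappa\sqrt m$. If $z_0$ is the combined balance of the two bins before the block, then $\E|z_0+X|\ge\E|z_0|$. Hence $\E|X|\le2\,\E|z_0+X|\le2(e_i+d_i)$, as claimed.

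Together with (\ref{eq:survive}) and (\ref{eq:drift}) this yields
\[
3\,\E V\ge\kappa\delta\sqrt m\,\E\tau\ge\kappa\delta\sqrt{sT}\ge\kappa N^{1/4}\sqrt T/\ln N .
\]
The outcomes were drawn independently of the forecasts, so some fixed sequence does at least as well.
\end{proof}

\noindent\textbf{Remark.} The walk is a simple relative of the self-repelling walks of T\'oth (1995) and T\'oth and Werner (1998), and counting edge crossings is the standard way to analyze them. Blocks of coin tosses driven by a random sequence of sites are used by Dagan et al.\ (2025), and the grouping step appears in Zou (2026). The lower bound of Noarov (2026) for the unbinned error also rests on an estimate for walks that are kept apart.

\section{Calibrating at the Rate $t^{-3/4}$}\label{s:square}

\begin{theorem}\label{th:square}
There is a procedure such that, for every $t\ge2$ and every fixed sequence of outcomes,
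\[
\E[\K_t]\le C\,t^{-3/4}(\ln 2t)^{C}.
\]
\end{theorem}

An account with one forecast, $r$ periods, and balance $z$ contributes $z^2/r$ to $t\K_t$. Noise thus costs about $1$ per account, however few periods the account has. To dilute this cost we open each account at a random time. It is then unlikely to be abandoned soon after it opens. Until it opens, its periods are passed to a coarser account, where they create drift. The online weights decide how long to wait.

\subsection{Selectors}

We need a version of Proposition \ref{p:weights} that tolerates some later requests on the wrong side. A \emph{cell} is a dyadic subinterval of $[0,1]$, closed on the left and open on the right except at $1$.

\begin{lemma}\label{l:selector}
Let $D\le1$ be a power of $2$, and let $m\ge1$ and $\bar w>0$. There is a deterministic online rule that answers each query $(p,\alpha,\beta)$, where $p\in[0,1]$ is a position and $\alpha,\beta>0$, with ``pass'' or ``keep,'' and has the following property. If $\sum\alpha\beta\le\bar w$, then each of these sums is at most $100\sqrt{m\bar w}\,D^{-1/4}$:
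\begin{enumerate}
\item[(i)] the sum of $\alpha$ over the queries answered ``pass'' that are followed by at most $m$ queries more than $8D$ to their left;
\item[(ii)] the sum of $\beta$ over any set $S$ of queries answered ``keep,'' each followed by at most $m$ queries more than $8D$ to its right, such that $S$ has at most $m$ members in each cell of length $D$.
\end{enumerate}
\end{lemma}

We call this rule a \emph{selector} of sign $+$, and its mirror image a selector of sign $-$.

\begin{proof}
Number the cells of length $D$, and treat each residue class modulo $10$ separately, with its cells as the sites. There are $n\le1/D$ sites, more than $8D$ apart. Put $\lambda^2=m/(\bar w\sqrt D)$, and turn each query into a request of strength $w=\lambda^2\alpha\beta$ and sign $\varepsilon=-$.

Sample the requests independently with probability $\pi=1/(4m)$, and give the sampled ones to the rule of Proposition \ref{p:weights}. Let $\bar u_t^\pm$ be the expected weights of request $t$, given that it is sampled. They are determined by the queries up to $t$, and $\bar u_t^+\bar u_t^-\ge w_t$ by the Cauchy--Schwarz inequality. Answer ``pass'' if $\bar u_t^+\ge\lambda\alpha_t$. Otherwise answer ``keep,'' in which case $\bar u_t^-\ge\lambda\beta_t$.

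Fix a sequence of queries. In (i), retain a query if it is sampled and no later request to its left is sampled. In (ii), retain a member of $S$ if it is sampled, no later request to its right is sampled, and no later member of $S$ at its site is sampled. The retained set is $+$-live in the first case and $-$-live in the second. Each query in question is retained with probability at least $\pi/2$, independently of the earlier samples. Taking expectations in Proposition \ref{p:weights}, we find that the relevant sum of expected weights is at most $8m\sqrt n+2\lambda^2\bar w$. Divide by $\lambda$ and add over the ten classes.
\end{proof}

\subsection{The Procedure}

Fix $T\ge2$, and let the adversary choose a sequence of any length $t\le T$, with payoff $t\K_t$. As in Section \ref{s:minimax}, we respond to a known distribution over such sequences. Here $p_t$ is the probability that $a_t=1$, given the past outcomes and given that period $t$ occurs. \emph{The sequence $(p_t)$ is independent of our own randomizations.}

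Put $J=\lceil\log_4T\rceil$ and $L=\lceil C_0\ln T\rceil$, where $C_0$ is a large constant; in particular $L\ge320$ and $L\ge8(3J+1)$. We write $X\lesssim Y$ for $X\le L^CY$.

\medskip\noindent\emph{Streams.} The \emph{levels} are the numbers $h=1,1/2,\dots,2^{-J}$. A period may be offered to level $h$ together with a sign $\sigma$ and a \emph{tag} $\rho\in\{1,2,4,\dots,8^J\}$. It then receives a \emph{class} $q$, a power of $2$ in $[h^{-2},h^{-3}]$, and joins the \emph{stream}
\[
\gamma=(h,I,\sigma,\rho,q),
\]
where $I$ is the cell of length $h$ that contains $p_t$. Let $n_\gamma$ be the final number of members of $\gamma$.

Each stream has an independent threshold $\xi_\gamma$, uniform on $\{q,\dots,2q-1\}$, except that $\xi_\gamma=0$ at level $1$. Its first $\xi_\gamma$ members are offered in turn to level $2h$, with tag $q$ and a sign specified below. Its other members are \emph{assigned} to $\gamma$. Every period is first offered to level $2^{-J}$, with sign $+$ and tag $4^J$, and so ends up assigned to exactly one stream. None is assigned at level $2^{-J}$, where the thresholds are at least $T$.

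At the other levels, a stream with tag $\rho$ receives fewer than $2\rho$ members from each of at most $4(3J+1)$ finer streams. Thus in all cases
\begin{equation}\label{eq:size}
n_\gamma\le L\rho .
\end{equation}

\medskip\noindent\emph{Classes and signs.} For each level $h$ and each class $q<h^{-3}$, we run one selector for each sign and each power of two $D\in[qh^3,1]$, with the parameters
\[
m=L^7q,\qquad\bar w=2\sqrt{LTh^3/q}.
\]
Suppose that period $t$ is offered to level $h$ with sign $\sigma$ and tag $\rho$. Its \emph{query for class $q$} is $(p_t,h^2,1/(q+i))$, where $i$ is the current number of members of $(h,I,\sigma,\rho,q)$. Without yet submitting anything, find the least $q<h^{-3}$ all of whose selectors would answer ``keep'' to this query. This is the class of the period, and we submit the query to all these selectors. If there is no such $q$, the class is $h^{-3}$.

Suppose that the class $q$ exceeds $h^{-2}$ and that the period is among the first $2q$ members of its stream. Some selector of class $q/2$ would answer ``pass'' to the query for class $q/2$. We submit that query to one such selector, and use the sign of that selector if the period is offered to level $2h$. When $q=h^{-2}$ we use the sign $+$.

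The memberships of the streams of level $h$ are determined by $(p_t)$ and the thresholds of finer levels. In particular, \emph{they are independent of the thresholds of level $h$.}

Let us check the hypothesis of Lemma \ref{l:selector}. A selector of class $q$ gets queries from streams of classes $q$ and $2q$. One such stream adds to $\sum\alpha\beta$ at most $h^2\sum_{i<n_\gamma}1/(q+i)$ or $h^2\min\{n_\gamma,4q\}/q$, respectively, and both are at most $2h^2\sqrt{n_\gamma/q}$. There are at most $L/h$ such streams, with at most $T$ members in all. So $\sum\alpha\beta\le\bar w$ by the Cauchy--Schwarz inequality. Since $D\ge qh^3$, the bound of the lemma is, for every selector,
\begin{equation}\label{eq:quarter}
100\sqrt{m\bar w}\,D^{-1/4}\lesssim (Tqh^3)^{1/4}(qh^3)^{-1/4}=T^{1/4}.
\end{equation}
The number of selectors is $\lesssim1$.

\medskip\noindent\emph{Forecasts.} Each stream has an account with a single forecast $c$. If its cell is $[y,y+h)$, then $c=y-h$ for $\sigma=+$ and $c=y+2h$ for $\sigma=-$. Thus all members of the stream satisfy
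\[
h\le\sigma(p_t-c)\le2h .
\]
The \emph{cost} of an account with $r\ge1$ periods and final balance $z$ is $z^2/r$. We actually announce the point of $[0,1]$ nearest to $c$, and different accounts may announce the same forecast. Neither of these increases the score, so $t\K_t$ is at most the total cost.

In each period we first draw at most one account at random. An account of level $h$ whose forecast satisfies $|p_t-c|\ge h$ is drawn with probability
\[
\frac{h}{L^4|p_t-c|}.
\]
For a given level, sign, tag, and class these numbers add up to at most $2(J+1)/L^4$, and so their grand total is at most $1/2$.

The \emph{excursion} of an account with a nonzero balance is the current stretch of time in which the balance has kept its strict sign. Its \emph{peak} is the largest absolute balance so far in this stretch. Suppose that the drawn account has balance $z\neq0$ and peak $Z$, and that
\begin{equation}\label{eq:correct}
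z\,(p_t-c)<0\qquad\text{and}\qquad|p_t-c|\ge L/Z .
\end{equation}
Then we use this account, and call the period a \emph{correction}. In every other case we use the account of the stream to which the period is assigned, and call the period a \emph{placement}. The second condition in (\ref{eq:correct}) keeps corrections from adding more noise than they remove.

\subsection{The Balances}

With probability at least $1-1/T$, the following statements hold for all accounts (Appendix \ref{a:good}).
\begin{itemize}
\item[(G1)] The noise of any $k$ consecutive periods of the account is at most $\frac12\sqrt{Lk}$ in absolute value.
\item[(G2)] Fix a time interval, a side of $c$, and a power of two $d\in[h,1]$. Suppose that $p_t$ lies on that side, at distance at least $d$ from $c$, in $\nu$ periods of the interval. Then the sum of $|p_t-c|$ over those of them in which the account is drawn is at least $\nu h/(2L^4)-L$.
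\item[(G3)] At least $(n_\gamma-\xi_\gamma)/4-L$ of the periods assigned to the stream are placements.
\end{itemize}

The next lemma says that a large balance is explained by many recent placements, after which there were few opportunities to correct it. The \emph{correcting side} of an account is the left of $c$ if its final balance is positive, and the right if it is negative.

\begin{lemma}\label{l:balance}
Assume (G1) and (G2). Consider an account of level $h$ and sign $\sigma$ that ends with a nonzero balance and a peak $Z\ge2L$. Let $d$ be the least power of $2$ that is at least $\max\{h,2L/Z\}$, and put
\[
k=\big\lceil\tfrac1{16}\min\{Z/h,\;Z^2/L\}\big\rceil .
\]
The account has at least $k$ placements. Each of the last $k$ is followed by at most $10L^4Z/h$ periods in which $p_t$ is on the correcting side at distance at least $d$ from $c$. If $Z>L/h$, the balance has sign $\sigma$.
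\end{lemma}

\begin{proof}
By symmetry let the balance be positive. Take a time interval within the last excursion that contains $k_1$ placements and $k_2$ corrections of the account. Let $\Delta$ be the sum of $|p_t-c|$ over these corrections. By (\ref{eq:correct}) we have $Lk_2\le Z\Delta$, and so $\frac12\sqrt{Lk_2}\le Z/8+\Delta/2$. By (G1), the change of the balance over the interval is therefore at most
\begin{equation}\label{eq:change}
2hk_1+\tfrac12\sqrt{Lk_1}+Z/8-\Delta/2 .
\end{equation}

Let $t_0$ be the first time in the excursion at which the balance is at least $Z/2$. One period changes it by at most $2$, so it later rises by at least $Z/2-2\ge3Z/8$. By (\ref{eq:change}) this takes at least $k$ placements. Hence the last $k$ placements come after $t_0$.

Now take the interval from the first of these placements to the end. The change of the balance is at least $-Z$, and $k\le\frac18\min\{Z/h,Z^2/L\}$, so (\ref{eq:change}) gives $\Delta\le4Z$. After $t_0$ the current peak is at least $Z/2$, so every period with $p_t\le c-d$ in which the account is drawn is a correction. By (G2), the number of periods of the interval with $p_t\le c-d$ is at most $2L^4(4Z+L)/h\le10L^4Z/h$.

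Finally, if $\sigma=-$, then every period of the account after the start of the excursion has drift at most $-h$. So $Z\le2+\max_j(\frac12\sqrt{Lj}-hj)\le2+L/(16h)\le L/h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:square}]
We show that $\E[t\K_t]\lesssim T^{1/4}$. The failure of (G1)--(G3) contributes at most $1$, so we bound the costs when these statements hold.

An account with a nonzero balance began with a placement. Hence $n_\gamma>\xi_\gamma$, and by (G3) its number of periods satisfies $r\ge(n_\gamma-\xi_\gamma)/(8L)$. At any level $h<1$, averaging over the threshold alone gives
\begin{equation}\label{eq:dilute}
\E_{\xi_\gamma}\left[\frac{\mathbf 1\{n_\gamma>\xi_\gamma\}}{n_\gamma-\xi_\gamma}\right]\le\frac{L}{q+n_\gamma}.
\end{equation}
Indeed, the left side is at most $(1+\ln T)/q$ when $n_\gamma\le4q$, and at most $2/n_\gamma$ otherwise. The cost of the account is at most $Z^2/r$, where $Z$ is its final peak. The accounts of level $1$ with $Z\le L^2$ cost $\lesssim1$ in all. We divide the other accounts into three cases.

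\emph{Case 1: $Z<2L$.} By (\ref{eq:dilute}) the expected cost is $\lesssim1/q\le h^2$. There are $\lesssim1/h$ accounts at level $h$, so the total is $\lesssim1$.

\emph{Case 2: $2L\le Z\le L^2/h$.} In Lemma \ref{l:balance} we then have $Z\le L^2/d$, and so
\[
Z^2/(16L^2)\le k\le L^3/d^2 .
\]
For each side and each power of two $d\in[h,1]$, consider the last $\lfloor L^3/d^2\rfloor$ members of $\gamma$, or all of them if there are fewer. Let $S_\gamma$ consist of those that are followed by at most $10L^6/h^2$ periods in which $p_t$ is on that side at distance at least $d$ from $c$. The last $k$ members of the stream come no earlier than the first of its last $k$ placements. So the lemma gives $|S_\gamma|\ge k$ for one choice of the side and of $d$.

The sets $S_\gamma$ and the numbers $n_\gamma$ are independent of $\xi_\gamma$. By (\ref{eq:dilute}) it is therefore enough to show, for each $h$, $q$, side, and $d$, that
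\begin{equation}\label{eq:goal}
\sum_\gamma\frac{|S_\gamma|}{q+n_\gamma}\lesssim T^{1/4},
\end{equation}
where the sum is over the streams of level $h$ and class $q$.

If $q=h^{-3}$, each term is $\lesssim h$ and the sum is $\lesssim1$. Otherwise put $D=\max\{d,qh^3\}$, and take the selector of level $h$, class $q$, and parameter $D$ whose part (ii) refers to the given side. Every member of $S_\gamma$ was answered ``keep'' by this selector, with $\beta\ge1/(q+n_\gamma)$. A position more than $8D$ beyond that member is at least $d$ beyond $c$, so at most $10L^6/h^2\le m$ later queries have such positions. A cell of length $D$ contains at most $(LD/h)(L^3/d^2)\le L^4q\le m$ members of $\bigcup_\gamma S_\gamma$. Thus Lemma \ref{l:selector}(ii) and (\ref{eq:quarter}) give (\ref{eq:goal}).

\emph{Case 3: $Z>L^2/h$.} Now the balance has the sign $\sigma$ of the stream, $d=h$, and $k\ge Z/(16h)$. Since $r\ge k$, the cost is at most $256h^2k$. We charge $256h^2$ to each of the last $k$ placements.

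By (\ref{eq:size}) we have $L\rho\ge k>L^2/(16h^2)$, so the tag $\rho$ exceeds $(h/2)^{-2}$. Each charged period therefore had a class $\rho$ above the least one at level $h/2$. It was answered ``pass,'' with $\alpha=h^2/4$, by a selector of that level with class $\rho/2$, sign $\sigma$, and $D\ge h/2$. A position more than $8D$ beyond that period, toward the correcting side, is at least $h$ beyond $c$. By Lemma \ref{l:balance}, the number of later periods with such positions is at most $160L^4k\le160L^5\rho$, which is less than the parameter $m=L^7\rho/2$ of the selector. No period is charged twice. So Lemma \ref{l:selector}(i) and (\ref{eq:quarter}) show that the total charge is $\lesssim T^{1/4}$.

\emph{Conclusion.} The minimax theorem now gives a procedure with $\E[t\K_t]\lesssim T^{1/4}$ on every fixed sequence of length $t\le T$. Run these procedures in consecutive phases of lengths $2,4,8,\dots$. By the Cauchy--Schwarz inequality, $t\K_t$ is at most the sum of the corresponding quantities for the phases, and the theorem follows.
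\end{proof}

\noindent\textbf{Remarks.} \emph{(a)} Accounts at dyadic scales, with forecasts just outside their cells, are used for the absolute error by Dagan et al.\ (2025), Chen (2026), and Zou (2026). Zou also weighs a signed cost per period against a noise cost per cell at the next scale, as our selectors do. The sampling argument in Lemma \ref{l:selector} is that of Clarkson and Shor (1989).

\emph{(b)} The proof does not cover an adaptive adversary, who sees when an account opens and can then defeat (\ref{eq:dilute}).

\emph{(c)} We do not have a matching lower bound. By Jensen's inequality, the lower bound of Noarov (2026) for the absolute error implies that $\E[\K_t]$ cannot be guaranteed to be of smaller order than $t^{-0.84}$.

\emph{(d)} Theorems \ref{th:upper} and \ref{th:square} both go through the minimax theorem, and we make no claim about computational efficiency.

\section{Calibeating at the Rate $t^{-3/4}$}\label{s:beat}

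Suppose that in each period another forecaster announces $b_t$, from a finite set $B$, before we choose $c_t$. Let $\mathcal R_t^{\mathbf b}$ be the refinement score when the periods are sorted by $b_t$, and $\mathcal R_t^{\mathbf b,\mathbf c}$ the refinement score when they are sorted by the pair $(b_t,c_t)$. To \emph{calibeat} $\mathbf b$ is to bring our Brier score $\mathcal B_t^{\mathbf c}$ down to $\mathcal R_t^{\mathbf b}$. Theorem 5 of Foster and Hart (2023), on the best grid, does this with a calibrated forecast at the rate $(|B|/t)^{2/3}$, up to logarithms.

\begin{theorem}\label{th:beat}
There is a procedure such that, for every finite set $B$, every $t\ge2$, and all fixed sequences $\mathbf a$ and $\mathbf b$,
\[
\E\big[\mathcal B_t^{\mathbf c}-\mathcal R_t^{\mathbf b,\mathbf c}\big]\le C\left(\frac{|B|}{t}\right)^{3/4}(\ln 2t)^C .
\]
The same bound therefore holds for $\E[\mathcal B_t^{\mathbf c}-\mathcal R_t^{\mathbf b}]$ and for $\E[\K_t^{\mathbf c}]$.
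\end{theorem}

\begin{proof}
For each $b\in B$, run a separate copy of the procedure of Theorem \ref{th:square} on the periods in which $b$ is announced. Let $t_b$ be their number up to time $t$. Each copy faces a fixed sequence. Decomposing the Brier score of each copy shows that $t(\mathcal B_t^{\mathbf c}-\mathcal R_t^{\mathbf b,\mathbf c})$ is the sum over $b$ of $t_b$ times the calibration score of copy $b$. Its expectation is at most $C(\ln2t)^C\sum_bt_b^{1/4}\le C(\ln2t)^C|B|^{3/4}t^{1/4}$. Splitting bins cannot raise a refinement score, so $\mathcal R_t^{\mathbf b,\mathbf c}$ is at most both $\mathcal R_t^{\mathbf b}$ and $\mathcal R_t^{\mathbf c}$.
\end{proof}

\appendix
\section{Appendix}

\subsection{The Noise in Section \ref{s:upper}}\label{a:lambda}

List the noise terms of an account in order, padded with zeros. Any $k$ consecutive terms lie in a window whose endpoints are multiples of $m_0$ and whose length is at most $k+2m_0$. Over all accounts, at most $CN^4$ such windows are needed. By the maximal form of the Azuma--Hoeffding inequality, the partial sums in a window of length $l$ exceed $v\sqrt l$ in absolute value with probability at most $2e^{-2v^2}$. Hence $\P[\Lambda>3v]\le CN^4e^{-2v^2}$ for $v\ge1$, which gives $\E\Lambda^2\le C\ln N$.

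\subsection{The Statements (G1)--(G3)}\label{a:good}

Each instance of (G1) fails with probability at most $2e^{-L/2}$, by the Azuma--Hoeffding inequality.

For the other two, condition on the outcomes and the thresholds; the draws are then independent. If $X$ is a sum of independent variables with values in $[0,2]$, then $\E e^{-X/2}\le e^{-\E X/4}$, and so $\P[X<\E X/2-L]\le e^{-L/2}$. In (G2) each of the $\nu$ periods contributes a variable with mean $h/L^4$. In (G3) each assigned period has no draw, and is therefore a placement, with probability at least $1/2$.

The number of instances is at most $T^C$, with $C$ independent of $C_0$. For large $C_0$ the total probability of failure is thus at most $1/T$.

\section*{References}
\begin{list}{}{\leftmargin1.8em \itemindent-1.8em \itemsep0pt}
\item Chen, E. (2026), ``Narrowing the Sequential Calibration Gap from Both Sides,'' arXiv:2612.20611.
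\item Chen, Y., Z. Huang, M. I. Jordan, and H. Luo (2026), ``Calibeating Made Simple,'' arXiv:2603.22167.
\item Clarkson, K. L. and P. W. Shor (1989), ``Applications of Random Sampling in Computational Geometry, II,'' \emph{Discrete \& Computational Geometry} 4, 387--421.
\item Dagan, Y., C. Daskalakis, M. Fishelson, N. Golowich, R. Kleinberg, and P. Okoroafor (2025), ``Breaking the $T^{2/3}$ Barrier for Sequential Calibration,'' \emph{STOC 2025}.
\item Fishelson, M., R. Kleinberg, P. Okoroafor, R. Paes Leme, J. Schneider, and Y. Teng (2025), ``Full Swap Regret and Discretized Calibration,'' arXiv:2502.09332.
\item Foster, D. P. and S. Hart (2023), ``\,`Calibeating': Beating Forecasters at Their Own Game,'' \emph{Theoretical Economics} 18, 1441--1474; arXiv:2209.04892.
\item Foster, D. P. and R. V. Vohra (1998), ``Asymptotic Calibration,'' \emph{Biometrika} 85, 379--390.
\item Guo, C., G. Pleiss, Y. Sun, and K. Q. Weinberger (2017), ``On Calibration of Modern Neural Networks,'' \emph{ICML 2017}.
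\item Hannan, J. (1957), ``Approximation to Bayes Risk in Repeated Play,'' in \emph{Contributions to the Theory of Games, Vol.\ III}, Princeton University Press, 97--139.
\item Hart, S. (2021), ``Calibrated Forecasts: The Minimax Proof,'' Center for Rationality DP-744, The Hebrew University of Jerusalem.
\item Hu, L., K. Tian, and C. Yang (2026), ``Optimal Recalibration of an Online Predictor,'' arXiv:2607.19689.
\item Kalai, A. and S. Vempala (2005), ``Efficient Algorithms for Online Decision Problems,'' \emph{Journal of Computer and System Sciences} 71, 291--307.
\item Naeini, M. P., G. F. Cooper, and M. Hauskrecht (2015), ``Obtaining Well Calibrated Probabilities Using Bayesian Binning,'' \emph{AAAI 2015}.
\item Noarov, G. (2026), ``Optimal Sequential Calibration,'' arXiv:2612.31356.
\item Qiao, M. and G. Valiant (2021), ``Stronger Calibration Lower Bounds via Sidestepping,'' \emph{STOC 2021}, 456--466.
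\item T\'oth, B. (1995), ``The `True' Self-Avoiding Walk with Bond Repulsion on $\mathbb Z$: Limit Theorems,'' \emph{Annals of Probability} 23, 1523--1556.
\item T\'oth, B. and W. Werner (1998), ``The True Self-Repelling Motion,'' \emph{Probability Theory and Related Fields} 111, 375--452.
\item Zou, Z. (2026), ``The Exponent of Sequential Calibration Against Adaptive and Oblivious Adversaries,'' arXiv:2612.26869.
\end{list}

\end{document}
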